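# Optimal Competitive Recourse for Fully Dynamic Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Levin and Yang gave $O(\beta)$-approximate algorithms for fully dynamic $k$-center, $k$-median and facility location whose recourse is $O(\log n\log\Delta)$ times that of the best offline $\beta$-approximate solution. Here $n$ is the number of candidate centers and $\Delta$ is the aspect ratio. Their $k$-center and $k$-median algorithms open more than $k$ centers. We obtain the optimal ratio $O(\log n)$ for all three problems. With randomization we also need no extra centers. The $k$-median cost guarantee then holds in expectation at each time, and we prove that this is unavoidable.

## 1. Introduction

Let $(M,d)$ be a finite metric with aspect ratio $\Delta$. Let $F\subseteq M$ be a set of $n\ge2$ candidate centers, and let $1\le k\le n$. At time $t$ an online algorithm sees a client set $C^t\subseteq M$ and outputs $S^t\subseteq F$. Its *recourse* is $\sum_t|S^t\oplus S^{t-1}|$, where $S^0=\emptyset$.

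In *$\ell_p$-clustering*, $k$ centers are allowed and the cost is $\big(\sum_{j\in C^t}d(j,S^t)^p\big)^{1/p}$. The cases $p=1,2,\infty$ are $k$-median, $k$-means (up to squaring) and $k$-center. In *facility location* the cost is $\sum_{i\in S^t}f_i+\sum_{j\in C^t}d(j,S^t)$.

Let $\mathrm{OPT}^t$ be the optimal cost at time $t$. Given $\beta\ge1$, let $\mathrm{OPT}^\beta_{\rm rec}$ be the least recourse of an offline solution whose cost is always at most $\beta\,\mathrm{OPT}^t$. The *recourse ratio* of an algorithm is the worst-case ratio of its expected recourse to $\mathrm{OPT}^\beta_{\rm rec}$. The adversary is oblivious.

### Previous results

To our knowledge, the best bounds are those of Buchbinder, Levin and Yang [1], who round the fractional solutions given by positive body chasing [2]. The table compares their bounds with ours. Every entry is an $O(\beta)$-approximation.

| Problem | Centers | Recourse ratio in [1] | This paper |
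|---|---|---|---|
| facility location | any | $O(\log n\log\Delta)$ | $O(\log n)$ |
| $k$-center | $(1+\epsilon)k$ | $O(\epsilon^{-2}\log\frac n\epsilon\log\Delta)$ | $O(\epsilon^{-1}\min\{\log n,\log2\Delta\})$ |
| $k$-median | $O(k)$ | $O(\log n\log\Delta)$ | $O(\log n)$ |
| $k$-center | $k$ | open | $O(\log n)$, randomized |
| $k$-median | $k$ | open | $O(\log n)$, randomized, expected cost |

For constant $\beta\ge2$ and constant approximation, [1] also proves a lower bound of $\Omega(\min\{\log n,\log\Delta\})$ for all three problems. It holds even for fractional algorithms and with $O(k)$ centers. That paper asks:

1. Can the gap between the upper and lower bounds be closed?
2. Do $k$ centers suffice?
3. Can $k$-median be solved with $(1+\epsilon)k$ centers without losing a factor $1/\epsilon$ in the approximation?

Other work has different guarantees. The papers [3, 4, 5] bound recourse by the number of updates, which can be arbitrarily larger than $\mathrm{OPT}^\beta_{\rm rec}$. Dynamic contention resolution [6] gives competitive recourse for packing problems. Coester, Huang and Mitzenmacher [7] minimize total clustering cost plus the distance travelled by centers. That objective controls neither the number of changes nor the cost at each time.

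### New results

**Theorem 1 (no extra centers).** The following online algorithms exist, each with recourse ratio $O(\log n)$.

- **(a)** A randomized algorithm for $k$-center that always has at most $k$ centers and always has cost $O(\beta)\mathrm{OPT}^t$.
- **(b)** A randomized algorithm for $k$-median, or for $\ell_p$-clustering with any $p\in[1,\infty)$, that always has at most $k$ centers and has expected cost $O(\beta)\mathrm{OPT}^t$ at every time $t$.
- **(c)** A deterministic algorithm for facility location with cost $O(\beta)\mathrm{OPT}^t$.

**Theorem 2 (deterministic algorithms).** For $\epsilon\in(0,1]$ there are deterministic algorithms with at most $(1+\epsilon)k$ centers and the following guarantees.

- **(a)** For $k$-center: approximation $O(\beta)$ and recourse ratio $O(\epsilon^{-1}\min\{\log n,\log2\Delta\})$.
- **(b)** For $k$-median: approximation $O(\beta/\epsilon)$ and recourse ratio $O(\epsilon^{-1}\log n)$.

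**Theorem 3 (lower bound).** Fix $\beta\ge2$ and $0<\epsilon\le1/250$. Suppose a $k$-median algorithm, with probability one, always has at most $(1+\epsilon)k$ centers and cost at most $\frac{\beta}{250\epsilon}\mathrm{OPT}^t$. Then for infinitely many $k$ its recourse ratio is $\Omega(\epsilon^4k/\log(1/\epsilon))$. This holds even with $F=M$, $n=O(k)$ and $\Delta=O(\beta/\epsilon^2)$.

By the lower bound of [1], Theorem 1 is optimal as a function of $n$. For constant $\epsilon$, Theorem 2(a) is optimal in both $n$ and $\Delta$. Randomization is necessary in Theorem 1(a), because requests with one client encode paging, whose deterministic ratio is $k$ [8].

Theorem 3 shows that the expectation in Theorem 1(b) and the approximation factor $1/\epsilon$ in Theorem 2(b) are both necessary. So the answer to question 3 is yes for expected cost, and no for a cost guarantee that must always hold.

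All hidden constants are absolute, and there are no additive terms. We have not optimized the approximation constants, which are much larger than those of [1]. The algorithms solve polynomially many explicit convex programs, which we assume are solved exactly.

### Techniques

The proof has three main new ingredients.

1. A rounding scheme whose recourse is a constant times the fractional movement (Section 3). This removes the factor $\log\Delta$.
2. A proof that approximate nearest-neighbor distances in a dynamic point set need only $O(1)$ amortized changes per update (Section 4).
3. A fractional algorithm whose regularizer depends on the current clusters (Section 5). Moving mass changes the clusters, and hence the regularizer. We truncate the regularizer so that a new cluster costs $\theta^2$ in potential, while a unit of movement gains $\Omega(\theta)$. For a small constant $\theta$, the gain dominates.

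We also use several known ideas. Disjoint heavy balls come from [9, 1]. Shifted entropy and Bregman projections come from work on paging, $k$-server and body chasing [10, 11, 12, 2]. Serving a closed cluster from a neighboring one comes from offline $k$-median rounding [13, 14].

## 2. Preliminaries

Write $B(j,r)=\{i\in F:d(i,j)\le r\}$, $x(B)=\sum_{i\in B}x_i$ and $a_+=\max\{a,0\}$. For $y\in[0,1]^F$ and finite $p$, the fractional cost of client $j$ is
$$L_j(y)=\min\Big\{\sum_i\xi_i\,d(i,j)^p:\ 0\le\xi\le y,\ \sum_i\xi_i=1\Big\}.$$
If every point of $F\setminus B$ is at distance at least $r$ from $j$, then
$$L_j(y)\ge r^p\,(1-y(B))_+. \tag{1}$$

Our algorithms receive a budget $b_t$ along with $C^t$. A *benchmark* is a sequence $y^0=0,y^1,y^2,\dots$ in $[0,1]^F$ that satisfies the following for each $t\ge1$.

- For $\ell_p$-clustering with finite $p$: $y^t(F)\le k$ and $\sum_{j\in C^t}L_j(y^t)\le b_t^p$.
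- For $k$-center: $y^t(F)\le k$ and $y^t(B(j,b_t))\ge1$ for all $j\in C^t$.
- For facility location, with $p=1$: $f\cdot y^t+\sum_{j\in C^t}L_j(y^t)\le b_t$.

We assume that a benchmark exists. Let $\mathrm{Rec}^*$ be the least value of $\sum_t\|y^t-y^{t-1}\|_1$ over all benchmarks. We bound cost in terms of $b_t$ and recourse in terms of $\mathrm{Rec}^*$.

Taking $b_t=\beta\,\mathrm{OPT}^t$ gives $\mathrm{Rec}^*\le\mathrm{OPT}^\beta_{\rm rec}$, whether the offline solution is integral or fractional. As in [1], $\mathrm{OPT}^t$ may be the LP optimum. If it denotes the integral optimum, any constant-factor upper estimate can be used in its place.

Throughout, we fix
$$\eta=\frac1{150},\qquad\theta=\frac{\eta}{2500},\qquad\delta=\frac1{4k}.$$

The *upward movement* of a change $x\to x'$ is $\sum_i(x'_i-x_i)_+$. Our vector $x\ge0$ starts at $0$, and $V$ denotes its total upward movement so far. Both $x(F)$ and the total downward movement are at most $V$.

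## 3. Maintaining heavy balls

**Lemma 4.** Let $x\in\mathbb R_{\ge0}^F$ change online. A deterministic algorithm maintains centers $W\subseteq F$, each with a radius $r_u\ge0$ fixed at insertion, such that:

- **(a)** $x(B(u,r_u))\ge1-3\eta$ for all $u\in W$.
- **(b)** $d(u,v)>2r_u$ for all distinct $u,v\in W$. In particular, the balls $B(u,r_u)$ are disjoint and $|W|\le2x(F)$.
- **(c)** If $j\in M$ and $x(B(j,s))\ge1-\eta$, then some $u\in W$ has $d(j,u)+r_u\le241s$.
- **(d)** The number of insertions so far is at most $7V/\eta$.

**Algorithm.** A *ball* is a pair $(i,r)$ with $i\in F$ and $r=d(i,i')$ for some $i'\in F$. Its mass is $x(B(i,r))$. A *trigger* is a ball of mass at least $1-\eta$ such that $d(i,u)+r_u>120r$ for all $u\in W$.

After each change of $x$, first *drop* every center that violates (a). Then, while there is a trigger $(i,r)$, do the following.

1. Set $(v,s)=(i,r)$. While some ball $(v',s')$ of mass at least $1-2\eta$ has $d(v,v')\le4s$ and $s'<s/2$, replace $(v,s)$ by $(v',s')$.
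2. Remove every $u\in W$ with $d(u,v)\le2r_u$, and call these centers *displaced*. Insert $v$ with $r_v=s$.

Each insertion counts as a new center, even if its location has been used before.

**Proof.** Step 1 terminates because there are finitely many balls. It ends with $r_v\le r$ and $d(i,v)\le8r$. Hence every center $u$ present just before Step 2 satisfies
$$d(u,v)+r_u>112r. \tag{2}$$
If $u$ is not displaced, then $r_u<d(u,v)/2$, so (2) gives $d(u,v)>60r_v$. Thus, whenever $u,v\in W$ and $v$ is the younger,
$$d(u,v)>\max\{2r_u,\,60r_v\}. \tag{3}$$
Properties (a) and (b) therefore hold after every insertion.

For (c), pick $i\in B(j,s)$, and let $r\le2s$ be the largest distance from $i$ to a point of $B(j,s)$. When the loop ends, $(i,r)$ is not a trigger. So some $u$ has $d(j,u)+r_u\le s+120r\le241s$.

We now prove that (d) holds after every insertion. This also shows that the loop ends. We use the following fact about distinct current centers $u,u'$:
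$$r_{u'}\le r_u\ \text{ and }\ d(u,u')\le3r_u+3r_{u'}\quad\Longrightarrow\quad r_u>19r_{u'}. \tag{4}$$
Indeed, by (3), $u$ cannot be the younger one. So $60r_{u'}<3r_u+3r_{u'}$.

Define the *clearance* $\kappa_u$ to be $3r_u$ when $u$ is inserted. At each later insertion of a center $v$, including one that displaces $u$, replace $\kappa_u$ by $\min\{\kappa_u,d(u,v)\}$. By this rule and (3), $\kappa_u\le d(u,u')$ for every other current center $u'$.

If an insertion lowers $\kappa_u$, call the decrease divided by $r_u$ a *jump* of $u$. A jump is *large* if it exceeds $1/2$, and *small* otherwise. A displaced center has positive radius by (2), and its jumps sum to at least $1$. Let $I$ be the number of insertions so far.

*Small jumps.* Fix the insertion of $v$. Let $u_1,u_2,\dots$ be the centers that jump, in order of increasing radius. Each has $d(u_a,v)\le3r_{u_a}$, so by (4) consecutive radii differ by a factor greater than $19$. For $a\ge2$, just before the insertion,
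$$\kappa_{u_a}\le d(u_a,u_1)\le d(u_a,v)+3r_{u_1}.$$
So the jump of $u_a$ is at most $3/19^{a-1}$. The small jumps of one insertion therefore sum to at most $1/2+1/6=2/3$. It follows that at most $2I/3$ centers are displaced without ever making a large jump.

*Large jumps.* Define the *zone* of $u$ as
$$E_u=\{i\in F:d(u,i)<\kappa_u-r_u/6\}.$$
Zones only shrink. The zones of current centers are also disjoint. To see this, suppose $E_u$ meets $E_{u'}$ and $r_{u'}\le r_u$. Then (4) applies and gives the contradiction
$$\kappa_u\le d(u,u')<\kappa_u-r_u/6+3r_{u'}<\kappa_u.$$

Suppose $u$ makes a large jump when $v$ is inserted for the trigger $(i,r)$. Then $d(u,v)<\kappa_u-r_u/2$, where $\kappa_u$ is the value before the jump. In particular $d(u,v)\le3r_u$, so $r_u>28r$ by (2). Every point of $B(i,r)$ is within $9r<r_u/3$ of $v$. Hence $B(i,r)$ has been contained in $E_u$ since $u$ was inserted.

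We also have $d(u,i)\le4r_u$ and $r<r_u/2$. By the stopping rule of Step 1, the ball $(i,r)$ had mass less than $1-2\eta$ when $u$ was inserted. It now has mass at least $1-\eta$. So at least $\eta$ upward movement took place in the zone of $u$ during its lifetime. Since zones are disjoint at each time, at most $V/\eta$ centers ever make a large jump.

*Counting.* The ball of a dropped center lost at least $\eta$ mass during that center's lifetime. These balls are disjoint at each time, so at most $V/\eta$ centers are dropped. At most $2V$ centers are currently present. Therefore
$$I\le 2I/3+2V/\eta+2V,$$
which gives $I\le7V/\eta$. ∎

## 4. Stable cells

View $W$ as changing by single insertions and deletions, with displaced centers deleted before the new center is inserted. Let $\nu_u=d(u,W\setminus\{u\})$. If $W=\{u\}$, let $\nu_u$ be the diameter of $F$.

We keep an estimate $\rho_u$ of $\nu_u$. Set $\rho_u=\nu_u$ when $u$ is inserted. *Reset* $\rho_u$ to $\nu_u$ whenever $\nu_u$ leaves the interval $(\rho_u/8,\,8\rho_u)$.

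**Lemma 5.** The number of resets is at most five times the number of updates to $W$.

**Proof.** An *epoch* of $u$ runs from one setting of $\rho_u$ to the next. First consider epochs over which $\nu_u$ falls by a factor of at least $8$. For each, choose a power of two $s$ such that $\nu_u>4s$ at its start and $\nu_u\le s$ at its end.

Truncate $\nu_u$ to the interval $[s,2s]$. Whenever an insertion during the epoch lowers the truncated value, charge that insertion the decrease divided by $s$. Only insertions lower $\nu_u$, so each epoch charges at least $1$ in total.

Fix the insertion of $v$. Let $u_1$ be its nearest existing center, and let $d_1=d(u_1,v)$. The center $u_1$ charges at most $1$. Any other center $u$ that charges has $d_1\le d(u,v)<2s$. Its old value of $\nu_u$ was at most $d(u,u_1)\le d(u,v)+d_1$, so it charges at most $d_1/s$.

No two centers charge this insertion with the same $s$. They would be at distance less than $4s$. But both are present when the later of their two epochs starts, which contradicts the choice of $s$. Summing over powers of two, the insertion is charged at most
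$$1+\sum_{s>d_1/2}d_1/s\le5.$$

This argument applies to any family of intervals over which $\nu_u$ falls by a factor of at least $8$, provided the intervals of each center share no update. Reversing time therefore bounds the number of rising epochs by five times the number of deletions. ∎

The *cell* of $u\in W$ is
$$U_u=B(u,R_u),\qquad R_u=\max\{r_u,\rho_u/16\}.$$
A cell is created when its center is inserted and destroyed when its center is deleted. A reset destroys the cell and creates a new one. Thus each cell is a fixed set throughout its life.

By Lemma 4(b) and the reset rule, distinct $u,v\in W$ satisfy
$$R_u<d(u,v)/2\qquad\text{and}\qquad\nu_u\le128R_u. \tag{5}$$
In particular, the current cells are disjoint. There are at most $2I$ updates to $W$, so Lemmas 4 and 5 give
$$\#\{\text{cells created so far}\}\le11I\le77V/\eta. \tag{6}$$

The *deficit* of a cell is $q_u=(1-x(U_u))_+$. By Lemma 4(a), $q_u\le1/50$.

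## 5. A fractional algorithm with mass at most $k$

Consider $\ell_p$-clustering with finite $p$. Within a time step, write $b=b_t$ and $y=y^t$, where $(y^t)$ is an optimal benchmark.

For a client $j$, define
$$s_j=\min\{r:x(B(j,r))\ge1-\eta\},\qquad B_j=\{i\in F:d(i,j)<s_j\}.$$
If $x(F)<1-\eta$, then $s_j=\infty$ and $B_j=F$. In all cases $x(B_j)<1-\eta$.

Call a client $j$ *private* to $u$ if $d(j,u)\le R_u/2$. By (5), a client is private to at most one center. Define
$$\ell_u=(R_u/2)^p\cdot\#\{\text{clients private to }u\},\qquad z^*_u=(1-y(U_u))_+.$$
Applying (1) to each private client gives
$$\sum_u\ell_uz_u^*\le b^p. \tag{7}$$
Finally, let $A=\{u\in W:q_u\ge\delta\}$.

**Proposition 6.** A deterministic online algorithm maintains $x\ge0$ with $x(F)\le k$, together with its centers and cells, such that $V=O(\log n)\,\mathrm{Rec}^*$. At the end of every time step,
$$\sum_{j\in C^t}s_j^p\le(4/\eta)\,b^p, \tag{C1}$$
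$$\sum_{u\in A}\ell_uq_u\le4b^p. \tag{C2}$$

### The algorithm

Each cell carries a variable $z_u>0$ with $z_u+x(U_u)\ge1$. A new cell starts with $z_u=1$. Write $\tilde x_i=x_i+1/n$, and define
$$D(x'\|x)=\sum_i\Big(\tilde x'_i\ln\frac{\tilde x'_i}{\tilde x_i}-\tilde x'_i+\tilde x_i\Big),\qquad
h(z)=\begin{cases}\theta\big(z\ln(z/\theta)-z+\theta\big),&0\le z\le\theta,\\0,&z\ge\theta.\end{cases}$$
The function $h$ is convex, and $h'(z)=-\theta(\ln(\theta/z))_+$ for $z>0$. Let $D_h(z'\|z)=h(z')-h(z)-h'(z)(z'-z)$.

Given vectors $c,g\ge0$, a *step* replaces $(x,z)$ by a minimizer of
$$D(x'\|x)+\sum_uD_h(z'_u\|z_u)-c\cdot x'+g\cdot z'$$
over the polyhedron
$$P=\{(x',z')\ge0:\ x'(F)\le k,\ \ z'_u+x'(U_u)\ge1\text{ for all }u\}.$$
After each step we update the centers and cells as in Sections 3 and 4.

At time $t$, perform the following steps until (C1) and (C2) both hold.

- **Covering step**, if (C1) fails. Let $\pi_j=s_j^p/\sum_{j'}s_{j'}^p$, taking $\pi$ uniform if the $s_j$ are infinite. Use $g=0$ and $c=\sigma\sum_j\pi_j\mathbf 1_{B_j}$, where $\sigma=\eta/16$.
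- **Cell step**, if (C1) holds and (C2) fails. Use $c=0$. Set $g_u=\frac\theta8\,\ell_u/\max_{v\in A}\ell_v$ for $u\in A$, and $g_u=0$ otherwise.

A minimizer exists: the objective is nondecreasing in $z'_u$ beyond $\theta$, so we may restrict to the compact set where $z'\le1$. Every minimizer has $z'>0$, since $h'(z)\to-\infty$ as $z\to0$. The KKT conditions give multipliers $\lambda\ge0$ and $a_u\ge0$ such that
$$\tilde x'_i=\max\{1/n,\ \tilde x_ie^{c_i+a_u-\lambda}\}\quad\text{for }i\in U_u, \tag{8}$$
$$h'(z'_u)=h'(z_u)-g_u+a_u, \tag{9}$$
$$a_u>0\ \Longrightarrow\ z'_u=1-x'(U_u). \tag{10}$$
For a point in no cell, (8) holds with $0$ in place of $a_u$.

If $a_u>\lambda$, then by (8) no coordinate in $U_u$ decreases. Together with (10), this gives
$$a_u>\lambda\ \Longrightarrow\ 0<z'_u=1-x'(U_u)\le1-x(U_u)=q_u\le z_u. \tag{11}$$

### Analysis

We use the nonnegative potential
$$\Phi=D(y\|x)+\sum_u\big(\theta\min\{z_u,\theta\}-z_u^*\,h'(z_u)\big).$$
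The summand for $u$ equals $D_h(z_u^*\|z_u)-h(z_u^*)+\theta^2$. So during a step, before the cells are updated, $\Phi$ differs by a constant from the Bregman divergence $\mathcal D\big((y,z^*)\,\|\,(x,z)\big)$ of the function $\Psi(x,z)=\sum_i\tilde x_i\ln\tilde x_i+\sum_uh(z_u)$.

Put $\zeta=(x,z)$, $\zeta'=(x',z')$ and $\zeta^*=(y,z^*)$. Then $\zeta^*\in P$, and
$$\mathcal D(\zeta^*\|\zeta)-\mathcal D(\zeta^*\|\zeta')=\mathcal D(\zeta'\|\zeta)+\langle\nabla\Psi(\zeta')-\nabla\Psi(\zeta),\,\zeta^*-\zeta'\rangle.$$
By first-order optimality of $\zeta'$, the decrease of $\Phi$ in the step satisfies
$$\mathrm{gain}\ge c\cdot(y-x')+g\cdot(z'-z^*). \tag{12}$$

**Lemma 7.** A step with upward movement $\mathrm{up}$ has $\mathrm{gain}\ge\max\{\theta\cdot\mathrm{up}/16,\ \theta\delta/32\}$.

**Proof.** *Covering step.* If $a_u>\lambda$, then (11) gives $h'(z'_u)\le h'(z_u)$. This contradicts (9), because $g_u=0$. Hence $a_u\le\lambda$ for all $u$, and (8) gives $\tilde x'_i\le\tilde x_ie^{c_i}$ for all $i$. Since $c_i\le\sigma\le1$ and $\tilde x(B_j)\le2$,
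$$\mathrm{up}\le2\,c\cdot\tilde x\le4\sigma=\eta/4.$$
It follows that $c\cdot x'\le c\cdot x+\sigma\cdot\mathrm{up}\le\sigma(1-3\eta/4)$.

If the $s_j$ are finite, then (1) gives $\sum_js_j^p(1-y(B_j))_+\le b^p$. Since (C1) fails, this implies $c\cdot y\ge\sigma(1-\eta/4)$. If the $s_j$ are infinite, the same bound follows from $y(F)\ge1$. By (12),
$$\mathrm{gain}\ge\sigma\eta/2=\eta^2/32\ge(\eta/8)\,\mathrm{up}.$$
Both claimed bounds follow, since $\theta\le\eta^2$.

*Cell step.* Let $\mathrm{up}_u$ be the upward movement inside $U_u$. By (8), coordinates increase only in cells with $a_u>\lambda$. For such a cell, (11) and (9) give
$$\mathrm{up}_u=q_u-z'_u,\qquad a_u\le g_u,\qquad h'(q_u)-h'(z'_u)\le g_u.$$

- If $q_u\le\theta$, the last inequality says $z'_u\ge q_ue^{-g_u/\theta}$. So $\mathrm{up}_u\le g_uq_u/\theta$.
- If $q_u>\theta$, then (8) gives $\mathrm{up}_u\le(e^{g_u}-1)\,\tilde x(U_u)\le4g_u\le4g_uq_u/\theta$.

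Thus every cell satisfies $\mathrm{up}_u\le4g_uq_u/\theta\le q_u/2$. In particular,
$$z'_u\ge1-x'(U_u)\ge q_u/2\ge\delta/2\qquad\text{for }u\in A. \tag{13}$$
By (7) and the failure of (C2), $g\cdot z^*\le g\cdot q/4$. So (12) and (13) give $\mathrm{gain}\ge g\cdot q/4$. The lemma follows because $\mathrm{up}\le4\,g\cdot q/\theta$ and $g\cdot q\ge\theta\delta/8$. ∎

**Proof of Proposition 6.** Initially $\Phi=0$. Apart from steps, $\Phi$ changes in two ways.

*The benchmark moves.* We have $|\partial D(y\|x)/\partial y_i|=|\ln(\tilde y_i/\tilde x_i)|\le\ln(1+nk)$. A step with $g_u=0$ does not decrease $h'(z_u)$, by (9). A step with $g_u>0$ leaves $z_u\ge\delta/2$, by (13). Hence $|h'(z_u)|\le\ln(8k)$ at all times. The cells are disjoint, so $\Phi$ increases by $O(\log n)\,\|y^t-y^{t-1}\|_1$.

*The cells change.* Destroying a cell does not increase $\Phi$. Creating one increases $\Phi$ by exactly $\theta^2$, whatever the value of $z_u^*$, because $h'(1)=0$. By (6), these increases total at most $77\theta^2V/\eta\le\theta V/32$.

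Let $G$ be the total gain after any finite number of steps. Lemma 7 gives $G\ge\theta V/16$. Since $\Phi\ge0$,
$$G\le O(\log n)\,\mathrm{Rec}^*+\theta V/32\le O(\log n)\,\mathrm{Rec}^*+G/2.$$
Hence both $G$ and $V$ are $O(\log n)\,\mathrm{Rec}^*$.

Each step gains $\Omega(1/k)$, and $\mathrm{Rec}^*\le2kT$ over $T$ time steps. So there are $O(k^2T\log n)$ steps in total. In particular, every time step ends, and it ends with (C1) and (C2) satisfied. ∎

## 6. Choosing which centers to close

At the end of each time step we output $S=W\setminus Z$, where $Z\subseteq W$ is a set of *closed* centers. The recourse is at most the number of changes to $W$, which is $O(V)$, plus the number of changes to $Z$.

Call $Z$ *safe* if $Z\subseteq A$ and every $u\in Z$ has a center of $W\setminus Z$ within distance $256R_u$.

**Lemma 8.** If $Z$ is safe, then $W\setminus Z$ has cost $O\big(b+\ell(Z)^{1/p}\big)$. Moreover, $\ell(Z)\le16k\,b^p$.

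**Proof.** Let $u$ be the center of $W$ nearest to client $j$. Then $d(j,S)\le d(j,u)+256R_u$. If $u\notin Z$, or if $j$ is not private to $u$, we have $d(j,S)\le513\,d(j,u)$. Otherwise $d(j,S)\le513\,(R_u/2)$. By Lemma 4(c), $d(j,u)\le241s_j$. So
$$\sum_jd(j,S)^p\le513^p\Big(241^p\sum_js_j^p+\ell(Z)\Big).$$
The first claim now follows from (C1). By (C2), $\ell(Z)\le\ell(A)\le4b^p/\delta=16k\,b^p$. ∎

**Lemma 9.** Let $|W|\ge2$, and let $w\ge0$ be weights on $W$. There is a set $Y\subseteq W$ with $w(Y)\ge w(W)/3$ in which each $u\in Y$ has a *backup* in $W\setminus Y$ within distance $256R_u$. Each center is the backup of at most two others.

**Proof.** Let every center choose a nearest neighbor. For each $v$, list the centers that chose $v$ in order of increasing distance from $v$. Map the first of them to $v$, and each of the others to its predecessor in the list.

Every $u$ is mapped to a different center within distance $2\nu_u\le256R_u$, and every center has at most two preimages. Each component of the graph of this map has at most one cycle, so the graph is 3-colorable. Let $Y$ be the heaviest color class. ∎

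### Phases

Let $K$ be the allowed number of centers, either $k$ or $(1+\epsilon)k$. Initially $Z=\emptyset$. At the end of each time step, we first update $Z$ by the rule of the current phase, if there is one. If then $|W\setminus Z|>K$, we discard $Z$ and start a new phase before producing the output.

Let $w_u=(q_u-\delta)_+$, so that $w_u\le1/50$. At the start of a phase put $m=|W|-k\ge1$. The cells are disjoint and $x(F)\le k$, so $\sum_uq_u\ge m$. Since $|W|\le2k$,
$$w(W)\ge m-1/2\ge m/2.$$
Use Lemma 9 to fix a set $Y$ and its backups for the whole phase. Then $w(Y)\ge m/6$.

For $u\in Y$, let $\bar w_u$ be the least value of $w_u$ at the ends of the time steps of the phase so far. Set $\bar w_u=0$ for the rest of the phase once the cell of $u$ or of its backup is destroyed. Both rules below close only centers $u\in Y$ with $\bar w_u>0$. Hence **$Z$ is always safe**.

The *activity* $\mu$ of a phase is the $\ell_1$ movement of $x$ plus the number of cells created or destroyed, measured from its start to the start of the next phase. We use three facts.

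- The activities of all phases sum to $O(V)$, by (6).
- During a phase, $|W|$ grows by at most $\mu$.
- During a phase, $\bar w(Y)$ decreases by at most $\mu$. This holds because the cells are disjoint, and destroying a cell sets at most two weights to zero, each at most $1/50$.

### Randomized rule: proof of Theorem 1(a) and (b)

Take $K=k$. At the start of a phase, greedily form $4m$ disjoint groups in $Y$, each of weight in $[1/48,1/24)$. This is possible because $w(Y)\ge m/6$ and every weight is at most $1/50$.

A group $\Gamma$ is *alive* while $\bar w(\Gamma)\ge1/96$. The set $Z$ contains one member of each alive group, chosen with probability $\bar w_u/\bar w(\Gamma)$. At the start of the phase $|Z|=4m$, so $|W\setminus Z|\le k$. The weights, the size of $Z$, and hence the phases, do not depend on the random choices.

Suppose the weights fall from $\bar w$ to $\bar w'$ and $\Gamma$ stays alive. Keep its chosen member $u$ with probability $\bar w'_u/\bar w_u$. Otherwise resample in proportion to $\bar w'$. Then $u$ is the chosen member with probability
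$$\frac{\bar w'_u}{\bar w(\Gamma)}+\Big(1-\frac{\bar w'(\Gamma)}{\bar w(\Gamma)}\Big)\frac{\bar w'_u}{\bar w'(\Gamma)}=\frac{\bar w'_u}{\bar w'(\Gamma)},$$
as required.

*Recourse.* The probability of resampling is at most $96\,(\bar w(\Gamma)-\bar w'(\Gamma))$. Over a phase this sums to at most $3$ per group. So a phase makes $O(m)$ changes to $Z$ in expectation.

At most $96\mu$ groups die during a phase. When the phase ends,
$$m+\mu\ge|W|-k>|Z|\ge4m-96\mu,$$
so $m=O(\mu)$. For the final, unfinished phase, $m\le2V$ by Lemma 4(b). The expected recourse is therefore $O(V)=O(\log n)\,\mathrm{Rec}^*$.

*Cost.* We have $Z\subseteq A$ and $\Pr[u\in Z]\le96q_u$. So (C2) gives $\mathbb E\,\ell(Z)\le384\,b^p$. By Lemma 8 and Jensen's inequality, the expected cost is $O(b)$. This proves Theorem 1(b).

For $k$-center, run the same algorithm with $p=\lceil\log_2|M|\rceil$ and budgets $2b_t$. Every $k$-center benchmark is a benchmark for this instance, since $|C^t|\,b_t^p\le(2b_t)^p$. Also $k^{1/p}\le2$. By Lemma 8, every safe $Z$ therefore gives $\ell_p$ cost $O(b_t)$. The $k$-center cost is at most the $\ell_p$ cost. This proves Theorem 1(a). ∎

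### Deterministic rule: the $O(\epsilon^{-1}\log n)$ bounds of Theorem 2

Take $K=(1+\epsilon)k$. Every phase then starts with $m>\epsilon k$. At its start, set $Z$ to
$$Z_0=\{u\in Y:w_u\ge\epsilon/24\},$$
and let $\omega=w(Z_0)$. Then
$$\omega\ge\frac m6-\frac{2k\epsilon}{24}\ge\frac m{12},\qquad 50\omega\le|Z_0|\le\frac{24\omega}\epsilon.$$
In particular $|Z_0|\ge m$, so $|W\setminus Z_0|\le k$. During the phase, remove $u$ from $Z$ when $\bar w_u$ falls below half of its initial value.

*Recourse.* A phase makes at most $2|Z_0|=O(\omega/\epsilon)$ changes to $Z$. When it ends, there are two cases.

- The removed centers had total initial weight at least $\omega/2$. Then $\mu\ge\omega/4$.
- The remaining centers had total initial weight at least $\omega/2$. Then $|Z|\ge25\omega$. Since $m+\mu\ge|W|-k>|Z|$, we get $\mu\ge13\omega$.

So a finished phase makes $O(\mu/\epsilon)$ changes. The final phase makes $O(V)$ changes, since $|Z_0|\le2V$. The recourse is $O(V/\epsilon)=O(\epsilon^{-1}\log n)\,\mathrm{Rec}^*$.

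*Cost.* Every $u\in Z$ lies in $A$ and has $q_u\ge\epsilon/48$. So (C2) gives $\ell(Z)\le192\,b^p/\epsilon$, and by Lemma 8 the cost is $O(\epsilon^{-1/p}b)$. Taking $p=1$ proves Theorem 2(b). For $k$-center, the reduction above gives cost $O(b_t)$ for every $\epsilon$, because $Z$ is safe. ∎

## 7. The remaining upper bounds

### Facility location: proof of Theorem 1(c)

No cells are needed here. A step minimizes $D(x'\|x)-c\cdot x'$ over $P_t=\{x'\ge0:f\cdot x'\le b_t\}$. For some $\lambda\ge0$, its solution satisfies
$$\tilde x'_i=\max\{1/n,\ \tilde x_ie^{c_i-\lambda f_i}\}\le\tilde x_ie^{c_i}.$$
At time $t$, take one step with $c=0$. Then take covering steps, with $p=1$, until (C1) holds.

Use the potential $\Phi=D(y\|x)$. Since $y^t\in P_t$, inequality (12) holds with $g=0$. The step with $c=0$ has no upward movement and does not increase $\Phi$. For a covering step, the calculation in Lemma 7 applies from the bound $\tilde x'_i\le\tilde x_ie^{c_i}$ onward. It gives $\mathrm{up}\le\eta/4$ and $\mathrm{gain}\ge\eta^2/32$.

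A coordinate increases only if it lies in some $B_j$, in which case it is below $1$ before the step. So all coordinates stay below $2$, and $\Phi$ is $O(\log n)$-Lipschitz in $y$ for the $\ell_1$ norm. Hence both the number of covering steps and $V$ are $O(\log n)\,\mathrm{Rec}^*$.

Apply Lemma 4 to $x$, and open a fixed cheapest facility in each ball $B(u,r_u)$. The recourse is $O(V)$. The balls are disjoint and have mass at least $1/2$, so the opening cost is at most $2f\cdot x\le2b_t$. By Lemma 4(c) and (C1), the connection cost is at most $241\sum_js_j=O(b_t)$. ∎

### Small aspect ratio: the $O(\epsilon^{-1}\log2\Delta)$ bound of Theorem 2(a)

This algorithm combines the greedy replacement rule of [1] with flush-when-full paging. It uses no fractional solution.

For each client $j$, pick $i\in B(j,b_t)$. Let $r\le2b_t$ be the largest distance from $i$ to a point of $B(j,b_t)$. Then $y^t(B(i,r))\ge1$.

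Maintain a set $S$ of centers with radii. While some client's pair $(i,r)$ has $d(i,S)>6r$, remove every $u\in S$ with $d(u,i)\le r_u+3r$, and insert $i$ with radius $r$. Whenever $|S|$ reaches $K'=\lfloor(1+\epsilon)k\rfloor+1$, empty $S$ and start a new phase. When the loop ends, the cost is at most $13b_t$.

If $u,v\in S$ and $v$ is the younger, then $d(u,v)>r_u+3r_v$. So the balls are disjoint. A center $u$ removed by an insertion has $r_u>3r$. An insertion cannot remove two centers $u,v$, with $v$ the younger, since then
$$d(u,v)\le r_u+r_v+6r<r_u+3r_v.$$
Thus each insertion either increases $|S|$ or replaces one ball by a ball of less than a third of its radius. Every radius is a distance in $M$. So a phase that ends with $K''$ centers has $O(K''\log2\Delta)$ insertions.

Consider a finished phase that runs from time $t_0$ to time $t_1$. Each of its $K'$ final balls had benchmark mass at least $1$ at some time in $[t_0,t_1]$, while $y^{t_0}(F)\le k$. So the benchmark moves at least $K'-k\ge\epsilon K'/2$ during $(t_0,t_1]$. In particular $t_1>t_0$, so the loop terminates.

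For the unfinished phase, the same argument starting from $y^0=0$ gives $\mathrm{Rec}^*\ge|S|$. The total recourse is $O(\epsilon^{-1}\log2\Delta)\,\mathrm{Rec}^*$. Using this algorithm when $\Delta\le n$, and that of Section 6 otherwise, proves Theorem 2(a). ∎

## 8. The lower bound: proof of Theorem 3

We force the algorithm's set of unopened points to overlap a word of a list-decodable code, and we eliminate the words gradually.

**The metric.** Let $q$ be the largest even integer that is at most $1/(4\epsilon)$. Then $q\ge1/(5\epsilon)$. For a large integer $s$, put
$$m=qs,\qquad N=qm,\qquad k=N-m+1.$$
Let $X$ consist of $m$ blocks of $q$ points each. Let $Q$ consist of $4N$ further points at mutual distance $\gamma=6s/(\beta N)=6/(\beta q^2)$. All other distances are $1$, and $F=M=X\cup Q$.

Every client set has the form $Q\cup H$, where $H\subseteq X$ and $|H|=m/2$. Opening $H$ and one point of $Q$ costs at most $4N\gamma$. Every solution with $k$ centers, even a fractional one, pays at least $(4N-k)\gamma\ge3N\gamma$ for the clients in $Q$. Hence
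$$18s\le\beta\,\mathrm{OPT}^t\le24s.$$

The algorithm therefore obeys two constraints.

- **(i)** It opens a point of $H$. Otherwise it pays at least $m/2$, whereas its cost is at most $24s/(250\epsilon)\le0.48m$.
- **(ii)** It leaves at least $m/2$ points of $X$ unopened, because $(1+\epsilon)k\le N-m+1+m/4\le N-m/2$.

A *word* is a set $J\subseteq X$ with one point from each block. Opening $X\setminus J$ and one point of $Q$ uses $k$ centers and costs at most $|H\cap J|+24s/\beta$. Since $\beta\ge2$, this solution is $\beta$-approximate whenever $|H\cap J|\le6s$.

**The code.** Call a word $J$ *close* to $H$ if $|H\cap J|\ge3s$. There is an indexed family $\mathcal J_0$ of $2^{2s}$ words such that every $H$ of size $m/2$ is close to at most $q^2$ of them.

This follows from the standard random-coding argument. Choose the words independently and uniformly. For fixed $H$, the quantity $|H\cap J|$ is a sum of independent indicators with total mean $s/2$. By the Chernoff bound, $J$ is close to $H$ with probability at most $2^{-3s}$. So the probability that some $H$ is close to $q^2+1$ words is at most
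$$2^N\big(2^{2s}\cdot2^{-3s}\big)^{q^2+1}=2^{-s}<1.$$

**The input.** Let $a=\lceil\log_2(2q^2)\rceil$. For $i=1,\dots,\lfloor2s/a\rfloor$, let $\mathcal J_i$ be a uniformly random subfamily containing a $2^{-a}$ fraction of $\mathcal J_{i-1}$.

Round $i$ consists of $3s+1$ passes. Each pass requests every $H$ of size $m/2$ that satisfies $|H\cap J|\le6s$ for all $J\in\mathcal J_i$. This random input does not depend on the algorithm. Any word in the last family gives one solution that is $\beta$-approximate throughout. So $\mathrm{OPT}^\beta_{\rm rec}\le k$.

**The algorithm's recourse.** Condition on the history before round $i$. By (ii), we can fix a set $H_0\subseteq X$ of $m/2$ unopened points. With probability at least $1-q^22^{-a}\ge1/2$, no word of $\mathcal J_i$ is close to $H_0$. We claim that the algorithm then makes more than $3s$ changes in round $i$.

Suppose it does not. Then it makes no change during some pass. At most $3s$ points of $H_0$ are open during that pass. By (ii), we can replace them by other unopened points of $X$ to get an unopened set $H$ of size $m/2$. For every $J\in\mathcal J_i$,
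$$|H\cap J|\le|H_0\cap J|+3s\le6s.$$
So $H$ is requested in that pass, which contradicts (i).

The expected recourse is therefore at least $\lfloor2s/a\rfloor\cdot3s/2=\Omega(s^2/\log q)$, and some fixed input attains this bound. Since $k\le q^2s$, the recourse ratio is
$$\Omega\Big(\frac{k}{q^4\log q}\Big)=\Omega\Big(\frac{\epsilon^4k}{\log(1/\epsilon)}\Big).$$
Repeating the construction independently shows that an additive term does not help. ∎

## 9. Open questions

For $k$-median and facility location, we have not determined the optimal ratio when $\Delta=n^{o(1)}$. For deterministic algorithms, the joint dependence on $\epsilon$ and $n$ is open. It would also be useful to obtain the ratio $O(\log n)$ with small approximation constants.
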